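\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\vc}[1]{{\boldsymbol{#1}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theirthm}{Theorem}
\renewcommand{\thetheirthm}{\Alph{theirthm}}
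\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The multi-species spherical Parisi formula by comparison]{The Parisi formula for multi-species spherical models\\ by Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Parisi formula of Bates and Sohn for multi-species spherical spin glasses, including the lower bound for non-convex covariance functions. The lower bound cuts the model into bands and compares each band with a model in which the species do not interact and the covariance is a logarithm. Estimating the ground state of the latter requires only the top eigenvalue of a GOE matrix. The proof uses no cavity method, ultrametricity, synchronization, Kac--Rice formula or second moment method.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

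Parisi \cite{parisi} predicted that the limiting free energy of a mean-field spin glass is the value of a variational problem. Proofs of such formulas have two halves of unequal difficulty. The upper bound is a Gaussian comparison, discovered by Guerra \cite{guerra}. The lower bound is usually obtained by determining the asymptotic structure of the Gibbs measure. Bates and Sohn \cite{BS} followed this route for spherical models with several species of spins, combining a cavity computation with Panchenko's theorems on ultrametricity \cite{pan-ultra} and synchronization \cite{pan-multi}.

This paper proves their theorem, under the same hypotheses, by making the lower bound a Gaussian comparison as well. The only property of overlaps that we need is Talagrand's positivity principle, which the upper bound already requires.

\subsection{Definitions}
Let $\SSS$ be a finite set of species. Bold letters denote vectors indexed by $\SSS$, and superscripts denote their coordinates. Products, quotients, square roots and inequalities of such vectors are coordinatewise, while a dot denotes a scalar product. Given dimensions $\vc n=(n^s)_{s\in\SSS}$, let $\T$ be the product of the unit spheres of the spaces $\R^{n^s}$, let $\tau$ be the uniform probability measure on $\T$, and let $\B$ be the product of the closed unit balls. The overlap of $\sigma,\tilde\sigma\in\B$ is $\vc R(\sigma,\tilde\sigma)=(\sigma^s\cdot\tilde\sigma^s)_{s\in\SSS}$.

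The model has $N=\sum_sN^s$ spins, where
\begin{equation}\tag{H1}\label{H1}
\lim_{N\to\infty}N^s/N=\lambda^s>0\quad\text{for each }s\in\SSS.
\end{equation}
Given real numbers $\beta_p$ and symmetric arrays $\Delta^2_{s_1,\dots,s_p}\ge0$, set
\[
\xi(\vc q)=\sum_{p\ge1}\beta_p^2\sum_{s_1,\dots,s_p\in\SSS}\Delta^2_{s_1,\dots,s_p}\prod_{i=1}^p\lambda^{s_i}q^{s_i},
\]
and define $\xi_N$ in the same way with $N^s/N$ in place of $\lambda^s$. We assume
\begin{equation}\tag{H2}\label{H2}
\xi((1+\eps)\vc1)<\infty\quad\text{for some }\eps>0,
\end{equation}
so that $\xi_N\to\xi$ uniformly on $[-1,1]^\SSS$. Take $n^s=N^s$, and let $H_N$ be the centered Gaussian field on $\T$ with covariance $N\xi_N(\vc R(\sigma,\tilde\sigma))$. The free energy is
\[
F_N=\frac1N\log\int_\T e^{H_N}\,\dd\tau.
\]
This is the model of \cite{BS}, with the spins of species $s$ divided by $\sqrt{N^s}$. The upper bound alone will use the hypothesis that
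\begin{equation}\tag{H3}\label{H3}
\xi\text{ is convex on }[0,1]^\SSS.
\end{equation}

The proof passes through other covariance functions and other dimensions, for which we use the following notation.

\begin{defn}
A \emph{mixture} is a power series $\chi(\vc x)$ with nonnegative coefficients and no constant term that converges at $(1+\eps)\vc1$ for some $\eps>0$. Given $N$ and $\vc n$, its \emph{field} is the centered Gaussian field $H$ on $\B$ with covariance $N\chi(\vc R(\sigma,\tilde\sigma))$, and its \emph{partition function} is $Z=\int_\T e^H\dd\tau$. A \emph{size sequence} is a sequence of pairs $(N,\vc n)$ with $N\to\infty$ and $\vc n/N\to\vc\lambda$. Set
\[
\sF(\chi)=\inf\,\liminf\frac1N\E\log Z,\qquad \GS(\chi)=\inf\,\liminf\frac1N\E\max_\T H,
\]
where the infima are over size sequences. For $\vc0\le\vc q\le\tilde{\vc q}\le\vc1$, the \emph{band mixture} is
\[
\chi_{\vc q,\tilde{\vc q}}(\vc x)=\chi\big(\vc q+(\tilde{\vc q}-\vc q)\vc x\big)-\chi(\vc q)-\nabla\chi(\vc q)\cdot\big((\tilde{\vc q}-\vc q)\vc x\big).
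\]
\end{defn}

A band mixture is a mixture with no linear term. By Jensen's inequality, $0\le\sF(\chi)\le\GS(\chi)$. Clearly $\GS(\beta^2\chi)=\beta\,\GS(\chi)$ for $\beta>0$.

\subsection{Main result: the Parisi formula}
Write $\xi^s=\partial_s\xi/\lambda^s$ and $\theta(\vc q)=\vc q\cdot\nabla\xi(\vc q)-\xi(\vc q)$. Both are nonnegative and coordinatewise non-decreasing on $[0,1]^\SSS$. A \emph{$\vc\lambda$-admissible pair} $(\zeta,\Phi)$ consists of a Borel probability measure $\zeta$ on $[0,1]$ and a continuous non-decreasing map $\Phi\colon[0,1]\to[0,1]^\SSS$ with $\vc\lambda\cdot\Phi(q)=q$ for all $q$. Such a map is Lipschitz and runs from $\vc0$ to $\vc1$. Put
\[
d^s(q)=\int_q^1\zeta([0,u])\,(\xi^s\circ\Phi)'(u)\,\dd u.
\]
For $\vc b$ satisfying $b^s>d^s(0)$ for all $s$, let
\begin{align*}
A(\zeta,\Phi,\vc b)={}&\sum_{s}\frac{\lambda^s}2\Big[b^s-1-\log b^s+\frac{\xi^s(\vc0)}{b^s-d^s(0)}+\int_0^1\frac{(\xi^s\circ\Phi)'(q)}{b^s-d^s(q)}\,\dd q\Big]\\
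&-\frac12\int_0^1\zeta([0,q])\,(\theta\circ\Phi)'(q)\,\dd q.
\end{align*}
The \emph{Parisi functional} $\PPP(\zeta,\Phi)$ is the infimum of $A(\zeta,\Phi,\vc b)$ over these $\vc b$.

\begin{thm}[Bates and Sohn \cite{BS}]\label{main}
Under \eqref{H1} and \eqref{H2}, almost surely
\[
\liminf_{N\to\infty}F_N\ge\inf_{\zeta,\Phi}\PPP(\zeta,\Phi),
\]
where the infimum is over $\vc\lambda$-admissible pairs. If \eqref{H3} also holds, then $F_N$ converges almost surely to this infimum.
\end{thm}

\subsection{Proof sketch}
The idea is easiest to see for the ground state of a single species. For any mixture $\psi$, moving outward from the origin along top eigenvectors of the Hessian shows that
\begin{equation}\label{hess-intro}
\GS(\psi)\ge\int_0^1\sqrt{\psi''(x)}\,\dd x.
\end{equation}
This bound, due to Subag \cite{subag-alg}, is usually not sharp. However, if $\chi\le\psi$ on $[0,1]$ and $\chi(1)=\psi(1)$, then a Slepian-type inequality gives $\GS(\chi)\ge\GS(\psi)$. We may therefore replace $\chi$ by a majorant \emph{before} applying \eqref{hess-intro}. The useful majorants are rescalings of
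\[
\ell(x)=-x-\log(1-x)=\sum_{j\ge2}\frac{x^j}j,
\]
which is itself a power series with nonnegative coefficients.

For a general model, the majorant comes from the variational problem. In Section \ref{sec-prop} we minimize the Crisanti--Sommers functional. The first-order condition provides functions $\eta^s$ such that $\sum_s\lambda^s\eta^s(x^s)$, plus a constant, lies above $\xi(\vc x)$ and touches it on the support of the minimizer. This majorant does not couple the species, and finding it requires no convexity of $\xi$.

The functions $\eta^s$ need not be mixtures. But $1/\sqrt{(\eta^s)''}$ is concave, and replacing it by a tangent line turns $\eta^s$, up to an affine function, into a rescaling of $\ell$ or a quadratic. So we cut the model into bands at finitely many quantiles of the minimizer, and apply the comparison and \eqref{hess-intro} in each band. Section \ref{sec-bands} shows that the contributions of the bands add up, and Section \ref{sec-log} evaluates them. All types of replica symmetry breaking are handled by the same computation.

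The comparison inequality is proved in Section \ref{sec-upper}, where it also yields the upper bound. We quote two results from spin glass theory, both stated there: the positivity principle (Theorem \ref{positivity}, whose proof rests on approximate Ghirlanda--Guerra identities) and, for the upper bound only, the recursion for Poisson--Dirichlet cascades (Theorem \ref{cascade}). Beyond these we use textbook facts about Gaussian measures, Cram\'er's theorem, and the asymptotics of the top GOE eigenvalue.

\subsection{Related works}
For one species, the formula of Crisanti and Sommers \cite{CS} was proved by Talagrand \cite{tal-sph} for even mixtures and by W.-K.~Chen \cite{chen} in general. Theorem \ref{main} is from \cite{BS}, and its Crisanti--Sommers form is from \cite{BS-CS}. Recently H.-B.~Chen and Mourrat \cite{CM} identified the limit without \eqref{H3}, by Hamilton--Jacobi methods and a refinement of the cavity argument. Chen, Issa and Mourrat \cite{CIM} showed that this limit is the Crisanti--Sommers value, and recast the variational problem as a convex one. In view of their results, the lower bound in Proposition \ref{lower} is sharp for non-convex models too. We do not reprove the non-convex upper bound, which is not part of Theorem \ref{main}.

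The closest earlier proof is that of Huang and Sellke \cite{HS}, for one species. The plan of cutting the model along the support of the minimizer and bounding each piece from below is theirs, building on Subag \cite{subag-land}. They distinguish four types of pieces, treated by the Kac--Rice formula, by Subag's algorithm, and by two truncated second moment arguments. The truncations rely on Guerra's upper bound, which is not available for several species without \eqref{H3}. Here the comparison with logarithmic mixtures replaces the Kac--Rice and second moment arguments, and the lower bound is independent of the upper bound. To our knowledge this comparison is new.

Several other ingredients have known sources. Proposition \ref{band} is a version of the inequality in Subag's TAP representation \cite{subag-land,subag-multi}. Our proof of it combines superconcentration, in the spirit of Chatterjee \cite{chatterjee}, with the principle of Paouris and Valettas \cite{PV} that a convex function with small variance has a very light lower tail. The first-order condition in Section \ref{sec-prop} extends that of \cite{tal-sph}, and its reading in terms of a majorant is the duality of Jagannath and Tobasco \cite{JT1,JT2}. Lower bounds on multi-species models by single-species ones appear for balanced models in \cite{BS-bal}. The upper bound is the standard argument \cite{guerra,ASS,tal-pos,tal-sph,BS}, included for completeness.

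\section{Properties of the Parisi functional}\label{sec-prop}

This section is deterministic and does not use \eqref{H3}.

\subsection{The functional in terms of one measure}
Let $(\zeta,\Phi)$ be $\vc\lambda$-admissible and let $\mu=\zeta\circ\Phi^{-1}$. Define
\[
D^s(y)=\int\big[\xi^s(\vc1)-y\vee\xi^s(\vc x)\big]\,\mu(\dd\vc x),\qquad 0\le y\le\xi^s(\vc1).
\]
Fubini's theorem gives $d^s(q)=D^s(\xi^s(\Phi(q)))$, and shows that the last integral in $A$ equals $\theta(\vc1)-\int\theta\,\dd\mu$. Since $D^s$ is constant on $[0,\xi^s(\vc0)]$, the constraint on $\vc b$ reads $b^s>D^s(0)$. Substituting $y=\xi^s(\Phi(q))$, we obtain
\begin{equation}\label{A}
2A(\zeta,\Phi,\vc b)=\sum_s\lambda^s\Big[b^s-1-\log b^s+\int_0^{\xi^s(\vc1)}\frac{\dd y}{b^s-D^s(y)}\Big]-\theta(\vc1)+\int\theta\,\dd\mu.
\end{equation}

\subsection{The Crisanti--Sommers minimizer}
Now let $\mu$ be any probability measure with compact support in $[0,1)^\SSS$. Denote its marginals by $\mu^s$ and their left-continuous quantile functions by $Q^s$, with $Q^s(0)=0$. Put $\vc q_*=\vc Q(1)$. For $u,x\in[0,1)$, set
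\[
\Gamma^s(u)=\int_u^1\mu^s([0,v])\,\dd v=1-u-\int(x^s-u)_+\,\mu(\dd\vc x),\qquad
\eta^s(x)=\int_0^x\frac{x-u}{\Gamma^s(u)^2}\,\dd u.
\]
The function $\Gamma^s$ is concave and non-increasing, with $0<\Gamma^s(u)\le1-u$ and equality for $u\ge q_*^s$. Also $(\eta^s)''=1/(\Gamma^s)^2$ and $(\eta^s)'(0)=0$. The \emph{Crisanti--Sommers functional} is given by
\[
2\CCC(\mu)=\xi(\vc1)-\int\xi\,\dd\mu+\sum_s\lambda^s\int_0^1\Big(\frac1{\Gamma^s(u)}-\frac1{1-u}\Big)\dd u.
\]

\begin{prop}\label{minimizer}
There is a probability measure $\mu$ with compact support in $[0,1)^\SSS$ such that:
\begin{enumerate}
\item[(a)] $\mu$ is the law of $\vc Q(U)$, where $U$ is uniform on $[0,1]$.
\item[(b)] Every $\vc q\in\supp\mu$ minimizes $f(\vc x)=\sum_s\lambda^s\eta^s(x^s)-\xi(\vc x)$ over $[0,1)^\SSS$, and satisfies $(\eta^s)'(q^s)=\xi^s(\vc q)$ for all $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $a\in(0,1)$ with $a/(1-a)>\max_s\xi^s(\vc1)$. For measures on $[0,a]^\SSS$ we have $\Gamma^s\ge1-a$ on $[0,a]$. Hence $\CCC$ is weakly continuous on this compact set of measures, and has a minimizer $\mu$ there.

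Replacing $\mu$ by the law of $\vc Q(U)$ leaves every $\Gamma^s$ unchanged. It does not decrease the integral of a monomial, because
\[
\int x^{s_1}\cdots x^{s_p}\,\dd\mu=\int_{[0,1]^p}\mu(x^{s_i}>t_i\text{ for all }i)\,\dd t\le\int_{[0,1]^p}\min_i\mu^{s_i}((t_i,1])\,\dd t,
\]
with equality for the law of $\vc Q(U)$. Since $\xi$ has nonnegative coefficients, we may assume (a).

For $\vc x\in[0,a]^\SSS$, the derivative of $2\CCC((1-t)\mu+t\delta_{\vc x})$ at $t=0$ is $f(\vc x)-\int f\,\dd\mu$, and it must be nonnegative. So every $\vc q\in\supp\mu$ minimizes $f$ over $[0,a]^\SSS$. Since $(\eta^s)'(u)\ge u/(1-u)$, we have $\partial_sf(\vc x)>0$ whenever $x^s\ge a$. Thus $\vc q$ minimizes $f$ over $[0,1)^\SSS$. If $q^s>0$, this forces $\partial_sf(\vc q)=0$. If $q^s=0$, it forces $0\le\partial_sf(\vc q)=-\lambda^s\xi^s(\vc q)\le0$. This proves (b).
\end{proof}

By (a), the support of $\mu$ is totally ordered. By left-continuity it contains $\vc Q(z)$ for every $z\in(0,1]$, and its largest point is $\vc q_*$.

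\begin{prop}\label{value}
The measure $\mu$ of Proposition \ref{minimizer} satisfies
\[
\inf_{\zeta,\Phi}\PPP(\zeta,\Phi)\le\CCC(\mu)=\sum_s\lambda^s\Big[\int_0^{q_*^s}\frac{\dd u}{\Gamma^s(u)}+\frac12\log(1-q_*^s)\Big]+\frac12\xi_{\vc q_*,\vc1}(\vc1).
\]
\end{prop}

\begin{proof}
We omit the superscript $s$ from $\Gamma,\eta,D,b$ and $q_*$ when working with one species. For $w\in[q_*,1)$, $u\in[0,w]$ and $\phi\in C^1([0,w])$, Fubini's theorem gives
\begin{equation}\label{parts}
\phi(w)-\int\phi(u\vee x^s)\,\dd\mu=-\int_u^w\phi'(v)\Gamma'(v)\,\dd v.
\end{equation}
For every such $w$, the $s$-th integral in the definition of $2\CCC(\mu)$ equals $\int_0^w\dd u/\Gamma+\log(1-w)$.

Apply \eqref{parts} with $\phi=\eta$, $u=0$ and $w=q_*$, and integrate by parts:
\[
\eta(q_*)-\int\eta(x^s)\,\dd\mu+(1-q_*)\eta'(q_*)=\int_0^{q_*}\frac{\dd u}{\Gamma(u)}.
\]
Multiply by $\lambda^s$ and sum over $s$. Since $f$ is constant on $\supp\mu$ and $\nabla f(\vc q_*)=0$, the left side becomes
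\[
\xi(\vc q_*)-\int\xi\,\dd\mu+(\vc1-\vc q_*)\cdot\nabla\xi(\vc q_*)=\xi(\vc1)-\int\xi\,\dd\mu-\xi_{\vc q_*,\vc1}(\vc1).
\]
This proves the stated formula for $\CCC(\mu)$.

For the inequality, note that $\vc x\mapsto\vc\lambda\cdot\vc x$ is injective on the compact, totally ordered set $\supp\mu\cup\{\vc0,\vc1\}$. Let $\Phi$ be its inverse, extended affinely across the gaps in its range, and let $\zeta$ be the law of $\vc\lambda\cdot\vc x$ under $\mu$. Then $(\zeta,\Phi)$ is $\vc\lambda$-admissible and $\mu=\zeta\circ\Phi^{-1}$.

For each species, $\eta'$ is an increasing bijection from $[0,1)$ to $[0,\infty)$. Define $w$ by $\eta'(w)=\xi^s(\vc1)$, and put $b=1/(1-w)$. Since $\xi^s(\vc x)=\eta'(x^s)$ on $\supp\mu$, we have $w\ge q_*$, and \eqref{parts} with $\phi=\eta'$ gives
\[
D(\eta'(u))=\frac1{\Gamma(w)}-\frac1{\Gamma(u)}=b-\frac1{\Gamma(u)},\qquad 0\le u\le w.
\]
In particular $b>D(0)$. The substitution $y=\eta'(u)$ yields
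\begin{equation}\label{id1}
-\log b+\int_0^{\xi^s(\vc1)}\frac{\dd y}{b-D(y)}=\log(1-w)+\int_0^w\frac{\dd u}{\Gamma(u)}.
\end{equation}
Next take $\phi(v)=v\eta'(v)$ and $u=0$ in \eqref{parts}. Because $-\phi'\Gamma'=(v/\Gamma-\Gamma\eta')'$ almost everywhere, the right side equals $w/(1-w)-(1-w)\eta'(w)$. Rearranging gives $b-1=\xi^s(\vc1)-\int x^s\xi^s(\vc x)\,\dd\mu$, and hence
\begin{equation}\label{id2}
\sum_s\lambda^s(b^s-1)=(\theta+\xi)(\vc1)-\int(\theta+\xi)\,\dd\mu.
\end{equation}
Inserting \eqref{id1} and \eqref{id2} into \eqref{A} shows that $A(\zeta,\Phi,\vc b)=\CCC(\mu)$.
\end{proof}

\section{Upper bound}\label{sec-upper}

The goal of this section is the following.

\begin{prop}\label{upper}
Assume \eqref{H3}. Then $\limsup_N\E F_N\le\PPP(\zeta,\Phi)$ for every $\vc\lambda$-admissible pair.
\end{prop}

\subsection{Comparison on the nonnegative orthant}
We use Panchenko's form of Talagrand's positivity principle. On the unit sphere of $\R^n$, let
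\[
g(z)=\kappa\sum_{p\ge1}2^{-p}x_p\sum_{i_1,\dots,i_p=1}^ng_{i_1,\dots,i_p}z_{i_1}\cdots z_{i_p},
\]
where the $x_p$ are uniform on $[0,1]$, the $g_{i_1,\dots,i_p}$ are standard Gaussian, and all are independent. For a probability measure $\nu$ on this sphere, let $\nu_g$ be the probability measure proportional to $e^g\,\dd\nu$.

\begin{theirthm}[{\cite[Thm.~1]{pan-pos}}]\label{positivity}
For each $\eps>0$ there is $\kappa\ge1$, depending on neither $n$ nor $\nu$, such that $\E\,\nu_g^{\otimes2}(z\cdot\tilde z\le-\eps)\le\eps$.
\end{theirthm}

It allows us to compare two fields while ignoring negative overlaps.

\begin{lemma}\label{compare}
Let $(v_\alpha)$ be random probability weights on a countable set. Along a size sequence, let $X(\sigma,\alpha)$ and $Y(\sigma,\alpha)$ be centered Gaussian fields of bounded variance, continuous in $\sigma\in\T$ and independent of the weights. Suppose that, uniformly,
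\[
\frac1N\E\big[X(\sigma,\alpha)X(\tilde\sigma,\tilde\alpha)-Y(\sigma,\alpha)Y(\tilde\sigma,\tilde\alpha)\big]=\KK_{\alpha,\tilde\alpha}(\vc R(\sigma,\tilde\sigma))+o(1),
\]
where the $\KK_{\alpha,\tilde\alpha}$ belong to a fixed finite family of continuous functions on $[-1,1]^\SSS$. Then
\[
\frac1N\E\log\frac{\sum_\alpha v_\alpha\int e^{X(\sigma,\alpha)}\tau(\dd\sigma)}{\sum_\alpha v_\alpha\int e^{Y(\sigma,\alpha)}\tau(\dd\sigma)}
\le\frac12\Big[\max_\alpha\KK_{\alpha,\alpha}(\vc1)-\min_{\alpha,\tilde\alpha}\min_{[0,1]^\SSS}\KK_{\alpha,\tilde\alpha}\Big]+o(1).
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $g^s$ be the process of Theorem \ref{positivity} on the $s$-th sphere. Take $X$, $Y$, the weights and the $g^s$ independent, and set
\[
\phi(t)=\frac1N\E\log\sum_\alpha v_\alpha\int\exp\Big(\sqrt t\,X+\sqrt{1-t}\,Y+\sum_sg^s(\sigma^s)\Big)\dd\tau.
\]
Given its uniform variables, $g^s$ is centered Gaussian with variance at most $\kappa^2$. By Jensen's inequality, deleting the $g^s$ changes $\phi(t)$ by at most $|\SSS|\kappa^2/(2N)$. Gaussian integration by parts gives, uniformly in $t\in(0,1)$,
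\[
\phi'(t)=\frac12\E\big\langle\KK_{\alpha,\alpha}(\vc1)-\KK_{\alpha,\tilde\alpha}(\vc R(\sigma,\tilde\sigma))\big\rangle_t+o(1),
\]
where $\langle\cdot\rangle_t$ averages over two independent samples from the Gibbs measure at time $t$. The $\sigma^s$-marginal of this measure has the form $\nu_{g^s}$ with $\nu$ independent of $g^s$. Applying Theorem \ref{positivity} conditionally on $\nu$, we find that $\vc R\in[-\eps,1]^\SSS$ outside an event of $\E\langle\cdot\rangle_t$-probability at most $|\SSS|\eps$. Integrate over $t$, let $N\to\infty$, and then let $\eps\to0$.
\end{proof}

\subsection{Guerra interpolation: proof of Proposition \ref{upper}}
For $\alpha\in\N^{k-1}$ and $0\le r\le k-1$, write $\alpha|r=(\alpha_1,\dots,\alpha_r)$. The Poisson--Dirichlet cascade has the following property.

\begin{theirthm}[{\cite[Thm.~14.2.1]{tal-book}}]\label{cascade}
Given $0<m_1<\dots<m_{k-1}<1$, there are random probability weights $(v_\alpha)_{\alpha\in\N^{k-1}}$ for which the following holds. Let $z_0,\dots,z_{k-1}$ and $(z_\gamma)_{\gamma\in\N^0\cup\dots\cup\N^{k-1}}$ be i.i.d.\ standard Gaussian vectors, independent of the weights. Given a Lipschitz function $\phi_k(z_0,\dots,z_{k-1})$, define $\phi_r=m_r^{-1}\log\E_{z_r}\exp(m_r\phi_{r+1})$ for $r=k-1,\dots,1$. Then
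\[
\E\log\sum_\alpha v_\alpha\exp\phi_k(z_{\alpha|0},\dots,z_{\alpha|k-1})=\E\phi_1.
\]
\end{theirthm}

\begin{proof}[Proof of Proposition \ref{upper}]
Fix $\vc b$ with $b^s>d^s(0)$. We show that $\limsup\E F_N\le A(\zeta,\Phi,\vc b)$. When $\zeta$ converges weakly and $\Phi$ is fixed, the $1$-Lipschitz functions $D^s$ converge uniformly. So the constraint on $\vc b$ is open in $\zeta$, and \eqref{A} is continuous in $\zeta$. We may therefore assume that
\[
\zeta=\sum_{r=1}^k(m_r-m_{r-1})\delta_{q_r},\qquad 0=m_0<\dots<m_k=1,\qquad q_1<\dots<q_k=1,
\]
with $k\ge2$. For $r\ge1$ let $\vc q_r=\Phi(q_r)$, $y_r^s=\xi^s(\vc q_r)$ and $\theta_r=\theta(\vc q_r)$, and let $y_0^s=\theta_0=0$. With independent standard Gaussians $z^s_\gamma\in\R^{N^s}$ and $z'_\gamma\in\R$, define
\begin{align*}
X(\sigma,\alpha)&=H_N(\sigma)+\sqrt N\sum_{r=0}^{k-1}\sqrt{\theta_{r+1}-\theta_r}\,z'_{\alpha|r},\\
Y(\sigma,\alpha)&=\sum_s\sqrt{N^s}\,\sigma^s\cdot h^s(\alpha),\qquad h^s(\alpha)=\sum_{r=0}^{k-1}\sqrt{y^s_{r+1}-y^s_r}\,z^s_{\alpha|r}.
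\end{align*}
If $\alpha|j=\tilde\alpha|j$ for exactly $r$ values of $j$, then Lemma \ref{compare} applies with
\[
\KK_{\alpha,\tilde\alpha}(\vc x)=\xi(\vc x)-\xi(\vc q_r)-(\vc x-\vc q_r)\cdot\nabla\xi(\vc q_r).
\]
This is nonnegative on $[0,1]^\SSS$ by \eqref{H3}, and $\KK_{\alpha,\alpha}(\vc1)=0$ because $\vc q_k=\vc1$. By Theorem \ref{cascade}, the second term of $X$ contributes $\frac N2\sum_{r=1}^{k-1}m_r(\theta_{r+1}-\theta_r)=\frac N2(\theta(\vc1)-\int\theta\,\dd\mu)$, where $\mu=\zeta\circ\Phi^{-1}$. Hence
\begin{equation}\label{guerra}
\E F_N+\frac12\Big(\theta(\vc1)-\int\theta\,\dd\mu\Big)\le\frac1N\E\log\sum_\alpha v_\alpha\prod_s\Lambda_{N^s}(h^s(\alpha))+o(1),
\end{equation}
where $\Lambda_n(h)$ is the average of $e^{\sqrt n\,z\cdot h}$ over unit vectors $z\in\R^n$.

The function $\Lambda_n$ is radial and increases with $|h|$. So if $G$ is standard Gaussian in $\R^n$ and $b>0$, then $e^{|h|^2/(2b)}=\E e^{G\cdot h/\sqrt b}\ge\P(|G|^2\ge bn)\Lambda_n(h)$. By Cram\'er's theorem, uniformly in $h$,
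\begin{equation}\label{sphere}
\log\Lambda_n(h)\le\frac{|h|^2}{2b}+\frac n2(b-1-\log b)+o(n).
\end{equation}
Apply Theorem \ref{cascade} to the right side of \eqref{guerra}. The recursion is monotone in $\phi_k$, so we may then replace each $\log\Lambda_{N^s}$ by the bound \eqref{sphere} with $b=b^s$. After this replacement the recursion acts on each coordinate separately.

Fix a species, drop its superscript, and let $c_r=b-D(y_r)>0$. Then $c_k=b$, and $D$ has slope $-m_r$ on $[y_r,y_{r+1}]$. For $1\le r<k$ and a standard Gaussian variable $z$,
\[
\frac1{m_r}\log\E\exp\frac{m_r(x+\sqrt{y_{r+1}-y_r}\,z)^2}{2c_{r+1}}
=\frac{x^2}{2c_r}+\frac1{2m_r}\log\frac{c_{r+1}}{c_r}
=\frac{x^2}{2c_r}+\frac12\int_{y_r}^{y_{r+1}}\frac{\dd y}{b-D(y)}.
\]
The final expectation contributes $y_1/(2c_1)=\frac12\int_0^{y_1}\dd y/(b-D(y))$. Each coordinate of species $s$ thus contributes one half of the bracket in \eqref{A}, and \eqref{guerra} becomes $\E F_N\le A(\zeta,\Phi,\vc b)+o(1)$.
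\end{proof}

\section{Lower bound part I: cutting the model into bands}\label{sec-bands}

This section proves that one may first maximize the field on smaller spheres, and then collect the free energy of a band around the maximizer.

\begin{prop}\label{band}
For every mixture $\chi$ and every $\vc q\in[0,1)^\SSS$,
\[
\sF(\chi)\ge\GS\big(\chi(\vc q\,\cdot)\big)+\sF(\chi_{\vc q,\vc1})+\frac12\sum_s\lambda^s\log(1-q^s),
\]
where $\chi(\vc q\,\cdot)$ is the mixture $\vc x\mapsto\chi(\vc q\vc x)$.
\end{prop}

The inequality can be iterated. Let $\vc q_1\le\dots\le\vc q_k$ be points of $[0,1)^\SSS$. For $\vc q=(\vc q_{r+1}-\vc q_r)/(\vc1-\vc q_r)$, we have $\chi_{\vc q_r,\vc1}(\vc q\,\cdot)=\chi_{\vc q_r,\vc q_{r+1}}$ and $(\chi_{\vc q_r,\vc1})_{\vc q,\vc1}=\chi_{\vc q_{r+1},\vc1}$. The logarithms telescope, and so
\begin{equation}\label{iterated}
\sF(\chi)\ge\GS\big(\chi(\vc q_1\,\cdot)\big)+\sum_{r=1}^{k-1}\GS(\chi_{\vc q_r,\vc q_{r+1}})+\sF(\chi_{\vc q_k,\vc1})+\frac12\sum_s\lambda^s\log(1-q_k^s).
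\end{equation}

Throughout the section we work along a size sequence, and $C$ denotes a constant that depends only on the mixture and $\vc\lambda$.

\subsection{Regularity of the field}
Write $\chi(\vc x)=\sum_{\vc p}c_{\vc p}\prod_s(x^s)^{p^s}$ and $|\vc p|=\sum_sp^s$. The field of $\chi$ can be realized as
\begin{equation}\label{series}
H(\sigma)=\sqrt N\sum_{\vc p}\sqrt{c_{\vc p}}\;G_{\vc p}\cdot\bigotimes_s(\sigma^s)^{\otimes p^s},
\end{equation}
where the $G_{\vc p}$ are independent tensors with i.i.d.\ standard Gaussian entries. Let $\|G_{\vc p}\|$ be the maximum of $G_{\vc p}\cdot(x_1\otimes\dots\otimes x_{|\vc p|})$ over unit vectors $x_i$. For unit vectors we have $|\bigotimes_ix_i-\bigotimes_iy_i|^2\le\sum_i|x_i-y_i|^2$, so the Sudakov--Fernique inequality gives $\E\|G_{\vc p}\|\le|\vc p|\max_s\sqrt{n^s}$. The variance of $\|G_{\vc p}\|$ is at most $1$, and $c_{\vc p}$ decays exponentially in $|\vc p|$. Therefore \eqref{series} and its derivatives almost surely converge uniformly on $\B$. Moreover, the Lipschitz constant $L$ of $H$ on $\B$, for the distance $\max_s|\sigma^s-\tilde\sigma^s|$, satisfies
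\begin{equation}\label{lip}
\|L\|_{L^2}\le\sqrt N\sum_{\vc p}\sqrt{c_{\vc p}}\,|\vc p|\,\big\|\|G_{\vc p}\|\big\|_{L^2}\le CN
\end{equation}
for large $N$. As $H(0)=0$, we also have $\max_\B|H|\le L$.

\begin{cor}\label{slepian}
Let $\chi$ and $\psi$ be mixtures, and let $c\in\R$.
\begin{enumerate}
\item[(a)] If $\chi\le\psi+c$ on $[0,1]^\SSS$, then $\sF(\chi)-\frac12\chi(\vc1)\ge\sF(\psi)-\frac12\psi(\vc1)-\frac c2$.
\item[(b)] If $\chi(\vc1)-\chi(\vc x)\ge\psi(\vc1)-\psi(\vc x)$ on $[0,1]^\SSS$, then $\GS(\chi)\ge\GS(\psi)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is Lemma \ref{compare} with a single index $\alpha$ and $\KK=\psi-\chi$. Under the hypothesis of (b), part (a) gives $\sF(\beta^2\chi)\ge\sF(\beta^2\psi)$ for all $\beta>0$. For $\delta\in(0,1)$, the space $\T$ has a $\delta$-net with at most $(3/\delta)^{\sum_sn^s}$ points, so each $\delta$-ball has measure at least $(\delta/3)^{\sum_sn^s}$. Restrict the partition function of $\beta^2\psi$ to the $\delta$-ball around a maximizer of its field. By \eqref{lip},
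\[
\beta\,\GS(\chi)\ge\sF(\beta^2\chi)\ge\sF(\beta^2\psi)\ge\beta\big(\GS(\psi)-C\delta\big)-\log(3/\delta).
\]
Divide by $\beta$, let $\beta\to\infty$, and then let $\delta\to0$.
\end{proof}

\subsection{The lower tail of the free energy}
The center of the band depends on the field, so we will take a union bound over exponentially many centers. The next lemma makes this possible.

\begin{lemma}\label{tail}
Let $\chi$ be a mixture with no linear term, and let $\eps,M>0$. For all large $N$,
\[
\P(\log Z<\E\log Z-\eps N)\le e^{-MN}.
\]
\end{lemma}

\begin{proof}
Since $\eps$ and $M$ are arbitrary, constant factors in front of $\eps$ or $e^{-MN}$ do not matter. Let $H_{>P}$ be the part of \eqref{series} with $|\vc p|>P$. Both $\E\max_\T|H_{>P}|$ and the variance of $H_{>P}(\sigma)$ are at most $\eps_PN$, where $\eps_P\to0$ as $P\to\infty$. By Gaussian concentration, for large $P$ we have $\max_\T|H_{>P}|\le\eps N$ with probability at least $1-e^{-MN}$. So we may assume that $\chi$ is a polynomial.

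Then $H(\sigma)=g\cdot\varphi(\sigma)$, where $g$ is a finite-dimensional standard Gaussian vector and $\varphi(\sigma)\cdot\varphi(\tilde\sigma)=N\chi(\vc R(\sigma,\tilde\sigma))$. Write $\log Z=W(g)$. The function $W$ is convex, with $W(0)=0$, $\E W\ge0$ and $|\nabla W|^2\le N\chi(\vc1)$. The squared norm of its Hermite component of degree $j$ is $w_j=|\E\nabla^jW(g)|^2/j!$, where $|\cdot|$ is the Euclidean norm on tensors. Consequently
\[
\sum_{j\ge1}jw_j=\E|\nabla W|^2\le N\chi(\vc1).
\]

\emph{Step 1: for each fixed $j\ge1$, $w_j$ is bounded as $N\to\infty$.} Let $\sigma_1,\sigma_2,\dots$ be independent samples from the Gibbs measure $e^H\dd\tau/Z$, with average $\langle\cdot\rangle$. The tensor $\nabla^jW$ is the $j$-th cumulant of $\varphi(\sigma_1)$. It is therefore a linear combination, with coefficients depending only on $j$, of tensors $T=\langle\varphi(\sigma_{a_1})\otimes\dots\otimes\varphi(\sigma_{a_j})\rangle$ with $a_i\le j$. Let $\tilde\sigma_1,\tilde\sigma_2,\dots$ be samples for an independent copy of $g$. By H\"older's inequality,
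\[
|\E T|^2=\E\Big\langle\prod_{i=1}^jN\chi(\vc R(\sigma_{a_i},\tilde\sigma_{a_i}))\Big\rangle\le\E\big\langle|N\chi(\vc R(\sigma_1,\tilde\sigma_1))|^j\big\rangle.
\]
The law of $H$ is invariant under rotations of each sphere. So under $\E\langle\cdot\rangle$, the points $\sigma_1$ and $\tilde\sigma_1$ are independent and uniform on $\T$, and each moment of $\sqrt NR^s(\sigma_1,\tilde\sigma_1)$ is bounded. Since $\chi$ has no linear term, $|\chi(\vc x)|\le\chi(\vc1)\max_s|x^s|^2$ on $[-1,1]^\SSS$. The claim follows.

\emph{Step 2: smoothing.} For $t\in[\frac12,1)$, let $W_t(y)=\E W(ty+\sqrt{1-t^2}\,g)$. This function is convex, and $\E W_t=\E W$. By \eqref{lip} and the convexity of $W$,
\begin{equation}\label{smooth}
W_t(y)\le W(ty)+\sqrt{1-t^2}\;\E\max_\T H\le tW(y)+\eps N
\end{equation}
for all $y$, once we fix $t$ close enough to $1$. The smoothing multiplies the Hermite component of degree $j$ by $t^j$. So for every $J$,
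\[
\operatorname{Var}W_t(g)\le\E|\nabla W_t(g)|^2=\sum_{j\ge1}jt^{2j}w_j\le\sum_{j\le J}jw_j+t^{2J}N\chi(\vc1).
\]
By Step 1, both the variance and $\E|\nabla W_t|^2$ are $o(N)$.

\emph{Step 3: convexity.} For large $N$, Step 2 shows that the closed set
\[
B=\big\{y:\ W_t(y)\ge\E W-\eps N,\ \ |\nabla W_t(y)|\le\eps\sqrt{N/(2M)}\big\}
\]
has Gaussian measure at least $\frac12$. By Gaussian isoperimetry, with probability at least $1-e^{-MN}$ there is $y\in B$ with $|g-y|\le\sqrt{2MN}$. In that case
\[
W_t(g)\ge W_t(y)-|\nabla W_t(y)|\,|g-y|\ge\E W-2\eps N.
\]
Now \eqref{smooth}, together with $\E W\ge0$ and $t\ge\frac12$, gives $W(g)\ge\E W-6\eps N$.
\end{proof}

\subsection{Proof of Proposition \ref{band}}
Fix $\delta\in(0,1)$. Let $\mathcal N$ be the image under $\sigma\mapsto\sqrt{\vc q}\,\sigma$ of a $\delta$-net of $\T$ with at most $(3/\delta)^{\sum_sn^s}$ points. Note that $\sigma\mapsto H(\sqrt{\vc q}\,\sigma)$ is the field of $\chi(\vc q\,\cdot)$.

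Fix $m\in\mathcal N$, and choose linear hyperplanes $U^s\subset\R^{n^s}$ orthogonal to $m^s$. As a function of $v\in\B\cap\prod_sU^s$, the field $H(m+\sqrt{\vc1-\vc q}\,v)$ has covariance $N\chi(\vc q+(\vc1-\vc q)\vc R)$. Separating its constant and linear terms, we can write
\[
H\big(m+\sqrt{\vc1-\vc q}\,v\big)=H(m)+\sum_sh^s\cdot v^s+H_m(v),
\]
where $h^s\in U^s$, and $H_m$ is a field with mixture $\chi_{\vc q,\vc1}$ that is independent of $(h^s)_s$. Choose, as a measurable function of $h^s$, a linear hyperplane $V^s$ of $U^s$ orthogonal to $h^s$. Let $\tau_m$ be the uniform measure on the product of the unit spheres of the $V^s$, and set
\[
Z_m=\int\exp\Big[H\big(m+\sqrt{\vc1-\vc q}\,v\big)-H(m)\Big]\tau_m(\dd v)=\int e^{H_m}\,\dd\tau_m.
\]
Conditioning on $(h^s)_s$, we see that $Z_m$ has the law of $Z'$, the partition function of $\chi_{\vc q,\vc1}$ in dimensions $(n^s-2)_s$. These dimensions again form a size sequence.

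Apply Lemma \ref{tail} with $M>\log(3/\delta)$ and take a union bound. For every $\eps>0$, the probability that $\log Z_m<\E\log Z'-\eps N$ for some $m\in\mathcal N$ tends to $0$. We always have $|\log Z_m|\le L$, so \eqref{lip} and the Cauchy--Schwarz inequality give
\begin{equation}\label{allbands}
\E\min_{m\in\mathcal N}\log Z_m\ge\E\log Z'-o(N).
\end{equation}

It remains to compare $Z$ with $Z_m$. A uniform point of the $s$-th sphere can be written as $\sigma^s=a^s+\sqrt{1-|a^s|^2}\,v^s$. Here $v^s$ is a uniform unit vector of $V^s$, and $a^s$ is an independent point of the plane $(V^s)^\perp$, with density $\frac{n^s-2}{2\pi}(1-|a|^2)^{(n^s-4)/2}$ on the unit disk. This plane contains $m^s$, and $|m^s|^2=q^s<1$. So the event that $|a^s-m^s|\le1/N$ for all $s$ has probability $e^{O(\log N)}\prod_s(1-q^s)^{n^s/2}$. On this event, $\sigma$ is within $O(1/N)$ of $m+\sqrt{\vc1-\vc q}\,v$. Hence, uniformly over $m\in\mathcal N$,
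\[
\log Z\ge H(m)+\log Z_m+\sum_s\frac{n^s}2\log(1-q^s)-O(\log N+L/N).
\]
Take for $m$ a maximizer of $H$ on $\mathcal N$, so that $H(m)\ge\max_\T H(\sqrt{\vc q}\,\sigma)-\delta L$. Taking expectations and using \eqref{lip} and \eqref{allbands}, we obtain the proposition up to an error $C\delta$. Let $\delta\to0$. \qed

\section{Lower bound part II: logarithmic mixtures}\label{sec-log}

We now estimate the terms of \eqref{iterated} and arrive at the following bound. No convexity is assumed in this section.

\begin{prop}\label{lower}
The measure $\mu$ of Proposition \ref{minimizer} satisfies $\sF(\xi)\ge\CCC(\mu)$.
\end{prop}

\subsection{Models with non-interacting species}
We begin with Subag's bound \eqref{hess-intro}, which follows from the band inequality.

\begin{lemma}\label{hessian}
If $\Psi(\vc x)=\sum_s\lambda^s\psi^s(x^s)$, where each $\psi^s$ is a mixture in one variable, then
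\[
\GS(\Psi)\ge\sum_s\lambda^s\int_0^1\sqrt{(\psi^s)''(x)}\,\dd x.
\]
\end{lemma}

\begin{proof}
Apply \eqref{iterated} to $\beta^2\Psi$ with the points $\vc q_r=(r/k)\vc1$, $1\le r\le k-1$, and discard two nonnegative terms. Since $\sF(\beta^2\Psi)\le\beta\,\GS(\Psi)$, dividing by $\beta$ and letting $\beta\to\infty$ gives
\[
\GS(\Psi)\ge\sum_{r=1}^{k-2}\GS(\Psi_{\vc q_r,\vc q_{r+1}}).
\]
By Jensen's inequality, removing an independent centered summand from a field does not increase its expected maximum. So we may keep only the quadratic part of the field of $\Psi_{\vc q_r,\vc q_{r+1}}$, which is
\[
\sum_s\frac1k\sqrt{\tfrac12N\lambda^s(\psi^s)''(r/k)}\;\sigma^s\cdot G^s\sigma^s,
\]
where $G^s$ is an $n^s\times n^s$ matrix with i.i.d.\ standard Gaussian entries. The maximum of $\sigma^s\cdot G^s\sigma^s$ is the top eigenvalue of the symmetric part of $G^s$, whose mean is $(1+o(1))\sqrt{2n^s}$. Therefore $\GS(\Psi_{\vc q_r,\vc q_{r+1}})\ge k^{-1}\sum_s\lambda^s\sqrt{(\psi^s)''(r/k)}$. Sum over $r$ and let $k\to\infty$.
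\end{proof}

\subsection{The outermost band}
The last band in \eqref{iterated} contributes a free energy rather than a ground state. To handle it, we add a term of high degree, which moves the point of contact with $\ell$ close to $1$. Recall that $\ell(x)=-x-\log(1-x)$.

\begin{lemma}\label{RS}
If a mixture satisfies $\chi(\vc x)\le\sum_s\lambda^s\ell(x^s)$ on $[0,1)^\SSS$, then $\sF(\chi)\ge\frac12\chi(\vc1)$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $\ell_J(x)=\sum_{j=2}^Jx^j/j$. The relatively open sets $\{\chi(\vc x)<\sum_s\lambda^s\ell_J(x^s)+\eps\}$ increase with $J$ and cover $[0,1]^\SSS$. Fix $J\ge2$ such that one of them is the whole cube.

Let $\rho=\ell-\ell_J$ and let $p>J+1$ be an integer. The function $\rho(x)/x^p$ blows up at both ends of $(0,1)$, so it attains its minimum $c>0$ at some $q\in(0,1)$. The mixture $\psi(x)=\ell_J(x)+cx^p$ satisfies $\psi\le\ell$ on $[0,1)$, with $\psi(q)=\ell(q)$ and $\psi'(q)=\ell'(q)$. Put $\Psi(\vc x)=\sum_s\lambda^s\psi(x^s)$. Corollary \ref{slepian}(b) and Lemma \ref{hessian} give
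\[
\GS\big(\Psi(q\,\cdot)\big)\ge\GS\Big(\vc x\mapsto\sum_s\lambda^s\ell(qx^s)\Big)\ge\int_0^q\frac{\dd u}{1-u}=-\log(1-q).
\]
Hence $\sF(\Psi)\ge-\frac12\log(1-q)$ by Proposition \ref{band}. On the other hand, $\ell(q)+(1-q)\ell'(q)=-\log(1-q)$, so Taylor's theorem gives
\[
\Psi(\vc1)=\psi(1)\le-\log(1-q)+\tfrac12(J^2+cp^2)(1-q)^2.
\]
Since $\chi\le\Psi+\eps$ on $[0,1]^\SSS$, Corollary \ref{slepian}(a) yields
\begin{equation}\label{RSerror}
\sF(\chi)-\tfrac12\chi(\vc1)\ge-\tfrac14(J^2+cp^2)(1-q)^2-\tfrac\eps2.
\end{equation}

Now let $p\to\infty$. The first-order condition $p\rho(q)=q\rho'(q)$ reads $p(1-q)=q^{J+1}/\rho(q)$. The right side is at most $J+1$, so $q\to1$ and $\rho(q)\to\infty$. It follows that $p(1-q)\le1/\rho(q)\to0$ and $q^p\to1$. As $c=\rho(q)/q^p$, we get $cp^2(1-q)^2\le1/(q^p\rho(q))\to0$. So the right side of \eqref{RSerror} tends to $-\eps/2$, and $\eps$ was arbitrary.
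\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $f$, $\Gamma^s$, $\eta^s$ and $\vc Q$ be associated with $\mu$ as in Section \ref{sec-prop}. Fix $k$ and put $\vc q_r=\vc Q(r/k)$ for $0\le r\le k$. Then $\vc q_0=\vc0$, the points $\vc q_1,\dots,\vc q_k$ lie in $\supp\mu$, and $\vc q_k=\vc q_*$. By the definition of quantiles,
\begin{equation}\label{smallmass}
\mu^s\big((q^s_r,q^s_{r+1})\big)\le1/k.
\end{equation}
Write $\chi_0=\xi(\vc q_1\,\cdot)$ and $\chi_r=\xi_{\vc q_r,\vc q_{r+1}}$ for $1\le r<k$.

\emph{The inner bands.} Fix $0\le r<k$. For $\vc x\in[0,1]^\SSS$, let $\vc u=\vc q_r+(\vc q_{r+1}-\vc q_r)\vc x$. The inequality $f(\vc u)\ge f(\vc q_{r+1})$ says that
\[
\xi(\vc q_{r+1})-\xi(\vc u)\ge\sum_s\lambda^s\big[\eta^s(q^s_{r+1})-\eta^s(u^s)\big].
\]
Subtract $\sum_s\lambda^s(\eta^s)'(q_r^s)(q^s_{r+1}-u^s)$ from both sides. This quantity vanishes if $r=0$. If $r\ge1$, it equals $\nabla\xi(\vc q_r)\cdot(\vc q_{r+1}-\vc u)$ by Proposition \ref{minimizer}(b). In either case,
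\begin{equation}\label{increments}
\chi_r(\vc1)-\chi_r(\vc x)\ge\sum_s\lambda^s\int_{u^s}^{q^s_{r+1}}\int_{q_r^s}^v\frac{\dd w\,\dd v}{\Gamma^s(w)^2}.
\end{equation}
Let $T^s(w)=\Gamma^s(q_r^s)-\mu^s([0,q_r^s])(w-q_r^s)$ be the right tangent line to $\Gamma^s$ at $q_r^s$. By concavity and \eqref{smallmass},
\begin{equation}\label{tangent}
1-q_*^s\le\Gamma^s\le T^s\le\Gamma^s+1/k\qquad\text{on }[q_r^s,q_{r+1}^s].
\end{equation}
Recalling that $u^s$ is an affine function of $x^s$, define
\[
\psi^s(x^s)=\int_{q_r^s}^{u^s}\int_{q_r^s}^v\frac{\dd w\,\dd v}{T^s(w)^2}.
\]
Then $\psi^s(0)=(\psi^s)'(0)=0$. Since $T^s$ is affine, non-increasing and positive at $q^s_{r+1}$, we have $(\psi^s)''(x)=c(1-\gamma x)^{-2}$ for some $c\ge0$ and $\gamma\in[0,1)$. Thus \emph{$\psi^s$ is a mixture}: it is a multiple of $\ell(\gamma x)$, or of $x^2$ if $\gamma=0$.

Because $\Gamma^s\le T^s$, the right side of \eqref{increments} is at least $\sum_s\lambda^s[\psi^s(1)-\psi^s(x^s)]$. Corollary \ref{slepian}(b), Lemma \ref{hessian} and \eqref{tangent} now give
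\begin{equation}\label{inner}
\GS(\chi_r)\ge\sum_s\lambda^s\int_{q_r^s}^{q_{r+1}^s}\frac{\dd w}{T^s(w)}\ge\sum_s\lambda^s\int_{q_r^s}^{q_{r+1}^s}\Big(\frac1{\Gamma^s(w)}-\frac1{k(1-q_*^s)^2}\Big)\dd w.
\end{equation}

\emph{The outermost band.} For $\vc x\in[0,1)^\SSS$, let $\vc u=\vc q_*+(\vc1-\vc q_*)\vc x$. We have $f(\vc u)\ge f(\vc q_*)$ and $\nabla f(\vc q_*)=0$, and $\Gamma^s(w)=1-w$ for $w\ge q_*^s$. Therefore
\[
\xi_{\vc q_*,\vc1}(\vc x)\le\sum_s\lambda^s\int_{q_*^s}^{u^s}\int_{q_*^s}^v\frac{\dd w\,\dd v}{(1-w)^2}=\sum_s\lambda^s\ell(x^s).
\]
By Lemma \ref{RS}, $\sF(\xi_{\vc q_*,\vc1})\ge\frac12\xi_{\vc q_*,\vc1}(\vc1)$.

Insert this bound and \eqref{inner} into \eqref{iterated}, and let $k\to\infty$:
\[
\sF(\xi)\ge\sum_s\lambda^s\Big[\int_0^{q_*^s}\frac{\dd w}{\Gamma^s(w)}+\frac12\log(1-q_*^s)\Big]+\frac12\xi_{\vc q_*,\vc1}(\vc1).
\]
By Proposition \ref{value}, the right side is $\CCC(\mu)$.
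\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\xi_N\to\xi$ uniformly, Lemma \ref{compare} with $\KK=0$ shows that $\liminf\E F_N\ge\sF(\xi)$. Propositions \ref{lower} and \ref{value} then give
\[
\liminf_{N\to\infty}\E F_N\ge\CCC(\mu)\ge\inf_{\zeta,\Phi}\PPP(\zeta,\Phi).
\]
Under \eqref{H3}, Proposition \ref{upper} gives the matching bound on $\limsup\E F_N$. Finally, $F_N$ is a $\sqrt{\xi_N(\vc1)/N}$-Lipschitz function of independent standard Gaussian variables. By Gaussian concentration and the Borel--Cantelli lemma, $F_N-\E F_N\to0$ almost surely.
\end{proof}

\end{document}
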